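\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{float}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{obs}{Observation}
\newtheorem{res}{Result}

\begin{document}

\title{How often can an undominated rule make the Ellsberg choice?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subject sees $n$ draws from an ambiguous urn with $k$ colors, and then either bets on a color or takes a risky bet that wins with probability $p<1/k$. For $k=n=2$ and $p=0.49$, Kuzmics, Rogers and Zhang show that an undominated decision rule takes the risky bet after at most one sequence of draws. We determine the order of the corresponding maximum in general. It is one for two colors, and of exact order $n^{k-2}$ for $k$ colors, uniformly in $p$. For $n\ge\max\{2,k-1\}$ and sufficiently small $p$ it equals $\binom{n+k-1}{k-2}$. This formula does not extend to all $p$. With three colors the maximum is $n+2$ for $p\le 1/4$, and it jumps to $2n+O(1)$ just above $1/4$.
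\end{abstract}

\section{Introduction}

Many people would sooner bet on an urn of known composition than on an ambiguous one, even at worse odds. This choice, made famous by \citet{ellsberg61}, contradicts subjective expected utility, and models of ambiguity aversion were built to allow it. The classical models among these are monotone: they never select an act when another available act is better in every state. How much Ellsberg behavior they can explain in a given experiment is therefore a question about dominance.

\citet{krz} show that this question has a surprising answer once subjects see a sample. Their ambiguous urn has two colors, their risky bet wins with probability $0.49$, and subjects specify a bet for each of the four outcomes of two sample draws. Their main theoretical result (their Observation 2) is that a rule with two or more risky bets is dominated. Of their 27 subjects, 18 chose such a rule.

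This paper treats any number $k$ of colors, any number $n$ of draws, and any winning probability $p<1/k$. Let $M(k,n,p)$ be the largest number of sample outcomes after which an undominated rule takes the risky bet. The theorem just described says that $M(2,2,0.49)\le1$. Its extension to $M(2,n,p)=1$ is short. It suggests that $k$ risky bets can always be replaced profitably by one bet on each color, so that $M\le k-1$. For $k\ge3$ this is false. Our main finding is that
\[
\binom{n+k-2}{k-2}\;\le\; M(k,n,p)\;\le\; k^3\ln k\,\binom{n+k-2}{k-2}
\]
for all $n$ and $p$. We also find the exact value for small $p$, and prove that the same formula fails for $p>1/(2k-2)$. With three colors we determine the limit of $M/n$ for every $p<2\sqrt{10}-6\approx0.3246$. It is $1$ for $p\le1/4$ and $2$ for $p>1/4$. The paper is theoretical and reports no new data.

Section \ref{sec:design} sets out the design. Section \ref{sec:theory} proves the bounds that hold for any number of colors, and Section \ref{sec:results} assembles the main results. Section \ref{sec:disc} discusses them and says what is left open. Section \ref{sec:lit} reviews earlier work and Section \ref{sec:concl} concludes. The Appendix treats three colors, and rules with a single risky bet.

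\section{Design} \label{sec:design}

Fix integers $k\ge2$ and $n\ge1$, and a number $p\in(0,1/k)$. The \emph{ambiguous urn} holds balls of colors $1,\dots,k$ in unknown proportions. In the \emph{risky urn} a known fraction $p$ of the balls is white. Bet $i$ wins a fixed prize if a ball drawn from the ambiguous urn has color $i$. Bet $W$ wins the same prize if a ball drawn from the risky urn is white. Under any belief some color has probability at least $1/k$, so $W$ is the Ellsberg choice.

Before the bet is settled, $n$ \emph{informational draws} are made from the ambiguous urn, with replacement. Their ordered outcome is a \emph{history}. The decision maker (DM) commits in advance to a \emph{decision rule}
\[
\delta:\{1,\dots,k\}^n\to\{1,\dots,k,W\}.
\]
Rules are deterministic. We call a history $h$ \emph{white} if $\delta(h)=W$.

\section{Theory} \label{sec:theory}

We use the representation of \citet{krz}, which follows \citet{anscombe63}. A state is a composition of the ambiguous urn, so $\Omega=\{\omega\in\mathbb{R}^k_+:\sum_i\omega_i=1\}$. A state is \emph{interior} if all its coordinates are positive.

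Let $T_m$ be the set of vectors of $k$ nonnegative integers with sum $m$, and let $e_1,\dots,e_k$ be the unit vectors. The \emph{type} $\alpha(h)\in T_n$ of a history counts the draws of each color. The $k$ \emph{unanimous} types $ne_i$ contain one history each. Every other type contains at least $n$ histories. In state $\omega$, a history $h$ of type $\alpha$ has probability $q_h=\omega^\alpha=\prod_i\omega_i^{\alpha_i}$. Rule $\delta$ thus wins with probability
\[
\pi(\delta|\omega)=\sum_h q_h\,P(\delta(h)|\omega),\qquad P(i|\omega)=\omega_i,\quad P(W|\omega)=p.
\]
Rule $\delta'$ is \emph{weakly better} than $\delta$ if the \emph{gain} $\Delta(\omega)=\pi(\delta'|\omega)-\pi(\delta|\omega)$ is nonnegative on $\Omega$. It \emph{dominates} $\delta$ if, in addition, the gain is positive in every interior state. By continuity only the interior states need to be checked. We write $M(k,n,p)$ for the largest number of white histories of an undominated rule.

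For colors $i\ne j$, an \emph{$ij$-line} is a maximal set of types that agree in all coordinates other than $i$ and $j$. Two numbers recur:
\[
L=\binom{n+k-2}{k-2},\qquad N=\binom{n+k-1}{k-2}=|T_{n+1}|-|T_n|.
\]
For each pair of colors there are $L$ lines. If $\alpha$ and $\beta$ lie on the same $ij$-line and $\alpha_i\ge\beta_i$, then in every state
\begin{equation}\label{eq:line}
\omega^\alpha(\omega_i-\omega_j)\ge\omega^\beta(\omega_i-\omega_j),
\end{equation}
because $\omega^\alpha/\omega^\beta=(\omega_i/\omega_j)^{\alpha_i-\beta_i}$ in the interior. We begin with upper bounds.

\begin{obs} \label{obs:basic}
A rule with $k$ white histories of the same type is dominated. If $k=2$, a rule with any two white histories is dominated.
\end{obs}

\noindent Proof: If $k$ white histories have type $\alpha$, switch them to the $k$ different colors. The gain is $\omega^\alpha(1-kp)$. If $k=2$ and two white histories have types $\alpha,\beta$ with $\alpha_1\ge\beta_1$, switch the first to color 1 and the second to color 2. The gain is
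\[
(\omega^\alpha+\omega^\beta)(\tfrac12-p)+\tfrac12(\omega^\alpha-\omega^\beta)(\omega_1-\omega_2),
\]
which is positive in the interior by \eqref{eq:line}. \hfill$\square$

\medskip
For more colors we also change some bets that are not white. We need the following zero-sum theorem (\citealp{meshulam90}; see also \citealp[Theorem 1.1]{agp94}). \emph{Let $G$ be a finite abelian group in which the largest order of an element is $m$. Every sequence of more than $m(1+\ln(|G|/m))$ elements of $G$ has a nonempty subsequence with sum zero.} For $G=(\mathbb{Z}/k\mathbb{Z})^r$ with $k\ge3$, more than $rk\ln k$ elements therefore suffice.

\begin{obs} \label{obs:upper}
If $k\ge3$, a rule with more than $(k^3\ln k)L$ white histories is dominated.
\end{obs}

\noindent Proof: Let $\delta$ be undominated. By Observation \ref{obs:basic}, each type has at most $k-1$ white histories. If $n<k(k-2)$, their total is at most $(k-1)|T_n|=(n+k-1)L\le k^2L$, and we are done.

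Let $n\ge k(k-2)$. At each non-unanimous type $\alpha$, at least $n-(k-1)\ge k(k-3)+1$ histories carry a bet on a color. Hence some color $c(\alpha)$ is bet after at least $k-2$ of them. Fix a color $c$, and let $H_c$ be the set of white histories whose type $\alpha$ is non-unanimous and has $c(\alpha)=c$. Put $r=(k-1)L$. It suffices to prove that $|H_c|\le rk\ln k$, since the number of white histories is then at most
\[
k+k^2(k-1)L\ln k\le(k^3\ln k)L.
\]

Suppose that $|H_c|>rk\ln k$. There are $r$ pairs consisting of a color $j\ne c$ and a $cj$-line. Assign to each $h\in H_c$ the vector in $(\mathbb{Z}/k\mathbb{Z})^r$ that has a one for each pair whose line contains $\alpha(h)$, and zeros elsewhere. The zero-sum theorem gives a nonempty set $S\subseteq H_c$ such that, for every $j\ne c$, the number of members of $S$ on each $cj$-line is a multiple of $k$.

Fix $j\ne c$. On each $cj$-line, list the members of $S$ in nonincreasing order of $\alpha_c$ and cut the list into consecutive blocks of length $k$. Let $S_j$ consist of the last members of all the blocks. By \eqref{eq:line},
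\begin{equation}\label{eq:block}
\sum_{h\in S_j}q_h(\omega_c-\omega_j)\le\frac1k\sum_{h\in S}q_h(\omega_c-\omega_j).
\end{equation}
Members of $S$ of the same type are consecutive in the list, and there are at most $k-1$ of them. So $S_j$ contains at most one history of each type.

Now change $\delta$ in two steps. First switch every history in $S$ to $c$. Each type that occurs in $S$ then carries at least $k-1$ bets on $c$. Next, for each $j\ne c$ and each $h\in S_j$, switch one history of type $\alpha(h)$ from $c$ to $j$. This is possible because at most $k-1$ such switches occur at any type. By \eqref{eq:block} and the identity $\sum_{j\ne c}(\omega_c-\omega_j)=k\omega_c-1$, the total gain is
\[
\sum_{h\in S}q_h(\omega_c-p)-\sum_{j\ne c}\sum_{h\in S_j}q_h(\omega_c-\omega_j)\ge\Big(\frac1k-p\Big)\sum_{h\in S}q_h .
\]
This is positive in the interior, a contradiction. \hfill$\square$

\medskip
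For small $p$ a different argument gives a bound that will turn out to be exact.

\begin{obs} \label{obs:small}
If $p<1/(k(N+1))$, a rule with more than $N$ white histories is dominated.
\end{obs}

\noindent Proof: Mark $N+1$ white histories. For $A\subseteq T_n$, let $w(A)$ be the number of marked histories with type in $A$, and let $A^+=\{\alpha+e_i:\alpha\in A,\ 1\le i\le k\}$. The inequality $w(A)>|A^+|-|A|$ holds for $A=T_n$ and fails for $A=\emptyset$. Let $A$ be a minimal set for which it holds.

For $\alpha\in A$, let $I(\alpha)$ be the set of colors $i$ with $\alpha+e_i\notin(A\setminus\{\alpha\})^+$. By minimality,
\[
w(A)-w(\{\alpha\})\le\big(|A^+|-|I(\alpha)|\big)-\big(|A|-1\big)\le w(A)-|I(\alpha)|.
\]
So at least $|I(\alpha)|$ marked histories have type $\alpha$. For each $\alpha\in A$ and each $i\in I(\alpha)$, switch one of them to $i$.

Fix an interior state and a color $i$ with the largest $\omega_i$. Among the types in $A$ that maximize $\omega^\alpha$, take one with the largest $\alpha_i$. Then $i\in I(\alpha)$. Otherwise $A$ would contain a type $\alpha+e_i-e_j$ with $j\ne i$, whose histories are at least as likely and whose $i$-th coordinate is larger. The new bets thus win with total probability at least $\omega^\alpha\omega_i\ge\omega^\alpha/k$. The bets they replace won with total probability at most $(N+1)p\,\omega^\alpha$, which is smaller. \hfill$\square$

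\medskip
We turn to lower bounds. Suppose that $\delta'$ is weakly better than $\delta$. Let $d_{\alpha i}$ be the number of bets on color $i$ at type $\alpha$ under $\delta'$, minus that number under $\delta$. Then $s_\alpha=\sum_i d_{\alpha i}$ is the decrease in the number of white histories of type $\alpha$. Call $\alpha$ \emph{unchanged} if $d_{\alpha i}=0$ for all $i$. Writing $p$ as $p\sum_i\omega_i$ gives
\begin{equation}\label{eq:gain}
\Delta(\omega)=\sum_{\alpha\in T_n}\omega^\alpha\sum_{i=1}^k(d_{\alpha i}-ps_\alpha)\,\omega_i .
\end{equation}
The right side is homogeneous, so it is nonnegative on all of $\mathbb{R}^k_+$.

For $\alpha\in A\subseteq T_n$, say that color $i$ is \emph{exposed at $\alpha$ in $A$} if there is a $u\in\mathbb{R}^k$ such that $u\cdot\alpha>u\cdot\beta$ for all $\beta\in A\setminus\{\alpha\}$, and $u_i>u_j$ for all $j\ne i$.

\begin{obs} \label{obs:rigid}
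Let $\delta'$ be weakly better than $\delta$, with all types outside $A$ unchanged. Let $I$ be a nonempty set of colors exposed at $\alpha$ in $A$. Suppose that $\delta$ has $w$ white histories of type $\alpha$, and bets on colors in $I$ after all other histories of that type.
\begin{itemize}
\item[(a)] If $w<|I|$, then $\alpha$ is unchanged.
\item[(b)] If $w=|I|$, then either $\alpha$ is unchanged, or $d_{\alpha i}=1$ for $i\in I$ and $d_{\alpha i}=0$ for $i\notin I$.
\end{itemize}
\end{obs}

\noindent Proof: Take $i\in I$ and a corresponding $u$. Put $\omega_j=\exp(\tau u_j)$ in \eqref{eq:gain}, divide by $\omega^\alpha\omega_i$, and let $\tau\to\infty$. This gives $d_{\alpha i}\ge ps_\alpha$. For $i\notin I$ we have $d_{\alpha i}\ge0$, since $\delta$ has no bet on $i$ at $\alpha$. Summing over all colors gives $s_\alpha\ge|I|ps_\alpha$. As $|I|p<1$, it follows that $s_\alpha\ge0$.

If $s_\alpha=0$, the $d_{\alpha i}$ are nonnegative with sum zero, so they all vanish. If $s_\alpha>0$, then $d_{\alpha i}\ge1$ for $i\in I$ by integrality, and so $|I|\le s_\alpha\le w$. Both claims follow. \hfill$\square$

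\begin{obs} \label{obs:lower}
There is an undominated rule with exactly
\begin{itemize}
\item[(a)] $L$ white histories, for all $k$, $n$ and $p$;
\item[(b)] $N$ white histories, if $n\ge\max\{2,k-1\}$;
\item[(c)] $N+1$ white histories, if $k\ge3$, $n\ge\max\{3,k-1\}$ and $p>1/(2k-2)$.
\end{itemize}
\end{obs}

\noindent Proof: In each case we construct a rule $\delta$ and show that a weakly better rule leaves every type unchanged. The gain is then zero, so $\delta$ is undominated.

Order the types by the number $\sum_j\alpha_j(n+1)^j$, which is different for different types. Let $m(\alpha)$ be the largest color that occurs in $\alpha$. Each of the colors $m(\alpha),\dots,k$ is exposed at $\alpha$ in any set whose highest type is $\alpha$. To see this, put $u_j=(n+1)^j$ for $j\le m(\alpha)$. All types in the set vanish in the remaining coordinates, so the remaining $u_j$ can be chosen freely.

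(a) Make one history white at each of the $L$ types with $\alpha_k=0$, and bet on $k$ after every other history. Go through the types from highest to lowest, and apply Observation \ref{obs:rigid}(a) with $I=\{m(\alpha),\dots,k\}$. This set contains $k$, and it has at least two elements when $\alpha_k=0$. So every type is unchanged.

(b) At the unanimous type $ne_i$, bet on $i$. At any other type let $I(\alpha)=\{m(\alpha),\dots,k\}$, except that we add the color $i$ to this set if $\alpha=(n-1)e_i+e_j$ with $i<j$. Make $|I(\alpha)|-1$ histories of type $\alpha$ white, and bet on $k$ after the rest. There are enough histories, since $|I(\alpha)|-1\le k-1\le n$.

Color $i$ is exposed at $ne_i$ in $T_n$, by $u=e_i$. So the unanimous types are unchanged. Color $i$ is exposed at $(n-1)e_i+e_j$ in the set of non-unanimous types, by $u=2e_i+e_j$. Observation \ref{obs:rigid}(a), applied to the non-unanimous types from highest to lowest, shows that they are unchanged too.

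It remains to count. Each element of $T_{n+1}$ can be written in exactly one way as $\alpha+e_i$ with $\alpha\in T_n$ and $i\ge m(\alpha)$. Hence
\[
\sum_{\alpha\in T_n}\big(k-m(\alpha)\big)=|T_{n+1}|-|T_n|=N.
\]
Compared with this sum, our rule has $\binom k2$ fewer white histories at the unanimous types, and $\binom k2$ more at the types $(n-1)e_i+e_j$ with $i<j$.

(c) The two lowest non-unanimous types are $\alpha=(n-1)e_1+e_2$ and $\beta=(n-2)e_1+2e_2$. Under the rule from (b) they have $k-1$ and $k-2$ white histories. Make one more history of type $\beta$ white. As in (b), all types other than $\alpha$ and $\beta$ are unchanged.

In the set $\{\alpha,\beta\}$, each color $i\ne2$ is exposed at $\alpha$, by $u=e_1+2e_i$. Likewise each color $i\ne1$ is exposed at $\beta$. Both sets of colors contain $k$, so Observation \ref{obs:rigid}(b) applies to both types. Evaluate \eqref{eq:gain} at $(\frac12,\frac12,0,\dots,0)$. Each of the two types, if changed, contributes $2^{-n}\big(\frac12-(k-1)p\big)<0$. So neither is changed. \hfill$\square$

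\section{Main findings} \label{sec:results}

Observations \ref{obs:basic}, \ref{obs:upper}, \ref{obs:small} and \ref{obs:lower} together give the main result.

\begin{res} \label{res:main}
Let $k\ge2$, $n\ge1$ and $0<p<1/k$.
\begin{itemize}
\item[(a)] We have $M(2,n,p)=1$. For $k\ge3$,
\[
\binom{n+k-2}{k-2}\le M(k,n,p)\le k^3\ln k\,\binom{n+k-2}{k-2}.
\]
\item[(b)] If $n\ge\max\{2,k-1\}$, then $M(k,n,p)\ge N=\binom{n+k-1}{k-2}$, with equality whenever $p<1/(k(N+1))$.
\item[(c)] If $k\ge3$, $n\ge\max\{3,k-1\}$ and $p>1/(2k-2)$, then $M(k,n,p)>N$.
\end{itemize}
\end{res}

For three colors the threshold in (c) is sharp, and crossing it doubles the growth rate. The next result follows from Result \ref{res:main}(b) and Observations \ref{obs:quarter}--\ref{obs:spiral} in Appendix \ref{app:three}.

\begin{res} \label{res:three}
Let $n\ge2$.
\begin{itemize}
\item[(a)] If $p\le1/4$, then $M(3,n,p)=n+2$.
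\item[(b)] If $1/4<p<1/3$, then $M(3,n,p)\ge2n-C(p)$, where $C(p)$ depends only on $p$.
\item[(c)] If $p<2\sqrt{10}-6$, then $M(3,n,p)\le2n+2$.
\end{itemize}
\end{res}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Colors & Winning probability of $W$ & $M(k,n,p)$\\ \hline
$2$ & $p<1/2$ & $1$\\
$3$ & $p\le1/4$ & $n+2$\\
$3$ & $1/4<p<2\sqrt{10}-6$ & $2n+O(1)$ for fixed $p$\\
$k$ & $p<1/(k(N+1))$ & $N=\binom{n+k-1}{k-2}$\\
$k$ & $p<1/k$ & $\Theta(n^{k-2})$, uniformly in $p$
\end{tabular}
\caption{The largest number of white histories of an undominated rule, for $n\ge\max\{2,k-1\}$.}
\end{table}

\section{Discussion} \label{sec:disc}

\paragraph{Interpretation} A rule with more than $M$ white histories contradicts every monotone model. Conversely, each undominated rule $\delta$ is optimal for the criterion
\[
V(\delta')=\min_{\omega\in\Omega}\big[\pi(\delta'|\omega)-\pi(\delta|\omega)\big],
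\]
because $V(\delta)=0$ and $V(\delta')>0$ would mean that $\delta'$ dominates $\delta$. Up to an additive constant, $V$ is a variational criterion in the sense of \citet{mmr06}, with a cost that is affine in the prior. So the classical models as a class do allow $M$ white histories. Still, this is only polynomially many out of $k^n$. An undominated rule places the bet $W$ with probability at most $M(k,n,p)(\max_i\omega_i)^n$. This vanishes exponentially in $n$ whenever the urn contains at least two colors.

\paragraph{State space} Like \citet{krz}, we allow all proportions as states. If the ambiguous urn is known to hold a fixed number of balls, each dominating rule above remains better in the states that are still possible. The lower bounds use the full simplex.

\paragraph{A single white history} With two colors, Result \ref{res:main} leaves the rules with at most one white history unclassified. Appendix \ref{app:single} classifies them for all $n$ and $p$, and shows that the condition of \citet{krz} is necessary as well as sufficient in their experiment. It also shows that no design with finitely many signals makes every use of $W$ dominated, whereas a design with an almost surely finite number of draws does.

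\paragraph{What remains open} We do not have an exact formula for all $p$. For $k=3$ and $2\sqrt{10}-6\le p<1/3$, we have shown that $M$ grows linearly with slope at least two, but not that the slope equals two. For $k\ge4$, we do not know whether $M=N$ holds on an interval of values of $p$ that is independent of $n$. The factor $k^3\ln k$ is not claimed to be optimal.

\section{Related Literature} \label{sec:lit}

The closest paper is \citet{krz}, from which the design and the notion of dominance are taken. The two-color part of Observation \ref{obs:basic} uses their substitution, with one inequality in place of their four cases. They also give an undominated rule with one white history. \citet{yang17} and \citet{jabarian22} report other experiments in which subjects avoid the ambiguous urn although two draws from it offer the better gamble.

\citet{raiffa61} observed that a coin toss between the ambiguous bets removes their ambiguity. \citet{kuzmics17} relates this to Wald's complete class theorem: a DM who can commit to randomize, and who avoids dominated rules, acts like a Bayesian. \citet{gk22} obtain such a conclusion for deterministic limit orders, when prices are atomless or utility is concave. In our problem signals and actions are finite, and $M$ measures the Ellsberg behavior that survives. That the order of the draws can stand in for a coin goes back to \citet{vn51}.

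Several tools are borrowed. The use of a zero-sum theorem to find a substructure whose degrees are all divisible by a given number follows \citet{afk84}. Fixing a rule one type at a time resembles the stepwise Bayes method, see \citet{brown81}. The count in Observation \ref{obs:lower}(b) is the standard decomposition of monomials used by \citet{ek90}. The counting condition in Observation \ref{obs:small} is of the kind found in Hall's marriage theorem, and its three-color version is analogous to the tiling criterion of \citet{ab07}. The threshold rules in Appendix \ref{app:single} come from the rearrangement argument of \citet{kr56}.

\section{Conclusion} \label{sec:concl}

Informational draws limit how often a monotone DM can make the Ellsberg choice, whatever the number of colors. The limit of one history is special to two colors. With $k$ colors it has order $n^{k-2}$, and already with three colors its leading term depends on the odds of the risky bet.

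\appendix

\section{Three colors} \label{app:three}

Throughout this appendix $k=3$ and $\{i,j,l\}=\{1,2,3\}$. A \emph{triangle of size $m$} is a set of types $\gamma+T_m$ with $\gamma\in T_{n-m}$. Its \emph{corner $i$} is $\gamma+me_i$. Its \emph{side $ij$} consists of its types with $\alpha_l=\gamma_l$, and joins corners $i$ and $j$. For $m\ge1$, removing a side leaves a triangle of size $m-1$. A type is \emph{occupied} if it has a white history.

For the two upper bounds we may assume, by Observation \ref{obs:basic}, that no type has more than two white histories. A \emph{selection} in a triangle consists of white histories $h_{ij}$, one for each ordered pair of distinct colors, with two properties:
\begin{itemize}
\item $h_{ij}$ lies on side $ij$, at least as near to corner $i$ as $h_{ji}$;
\item $h_{ij}\ne h_{i'j'}$ whenever $i\ne i'$. (We allow $h_{ij}=h_{il}$.)
\end{itemize}
Given a selection, switch each $h_{ij}$ to color $i$. Fix an interior state and name the colors so that $\omega=(x,y,z)$ with $x\ge y\ge z$. Let $a_{ij}$ be the probability of $h_{ij}$, and let $B_i$ be the probability of the set $\{h_{ij},h_{il}\}$. The probability of a history does not increase as its type moves along a side from corner 1 to corner 2, from 2 to 3, or from 1 to 3. Hence
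\begin{equation}\label{eq:chain}
a_{12}\ge a_{21}\ge a_{23}\ge a_{32},\qquad a_{13}\ge a_{31}.
\end{equation}
The gain is $\Delta=B_1(x-p)+B_2(y-p)+B_3(z-p)$.

\begin{obs} \label{obs:quarter}
If $p\le1/4$, a rule with at least $n+3$ white histories is dominated.
\end{obs}

\noindent Proof: Take the smallest $m$ for which some triangle of size $m$ holds at least $m+3$ white histories, and fix such a triangle. Then $m\ge1$. By minimality, each side holds at least two white histories. Any two sides together hold at least three: for $m=1$ they cover the triangle, and otherwise their removal leaves a triangle of size $m-2$.

We construct a selection. If corner $i$ is occupied, let $h_{ij}=h_{il}$ be a white history there. On a side with neither corner occupied, take two distinct white histories in the required order. If corner $i$ is occupied and corner $j$ is not, let $h_{ji}$ be a white history strictly between them. If there is none, use the second white history at corner $i$. This last case cannot occur on both sides at corner $i$, because these sides hold at least three white histories.

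The gain decreases in $p$, so let $p=1/4$. If $z\ge1/4$, the gain is clearly positive. Two cases remain.

Case 1: $y\ge1/4>z$. By \eqref{eq:chain} we have $B_1,B_2\ge a_{23}$ and $B_3\le B_1+a_{23}$. Since $y\le1/2$,
\[
\Delta\ge B_1(\tfrac12-y)+a_{23}(\tfrac12-x)\ge a_{23}z>0.
\]

Case 2: $y<1/4$, so that $y/x<1/2$. By \eqref{eq:chain}, $B_2\le2B_1$ and $B_3\le2B_1$. We claim that also $B_2+B_3\le3B_1$. If $h_{12}\ne h_{13}$, this follows from $B_2+B_3\le3a_{12}+a_{13}$. Otherwise $h_{12}$ is at corner 1. At most one other selected history is then at that corner, and each of the rest has probability at most $B_1y/x$. So $B_2+B_3\le B_1+3B_1/2$, which proves the claim.

The three inequalities show that the positive parts of $B_2-B_1$ and $B_3-B_1$ sum to at most $B_1$. Therefore
\[
\Delta=\tfrac14B_1-(B_2-B_1)(\tfrac14-y)-(B_3-B_1)(\tfrac14-z)\ge\tfrac14B_1-B_1(\tfrac14-z)>0.
\]
\hfill$\square$

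\begin{obs} \label{obs:twon}
If $p<2\sqrt{10}-6$, a rule with at least $2n+3$ white histories is dominated.
\end{obs}

\noindent Proof: Take the smallest $m$ for which some triangle of size $m$ holds at least $2m+3$ white histories, and fix such a triangle. Then $m\ge1$. Each side holds at least three white histories, and so at least two occupied types. Let $h_{ij}$ be a white history on side $ij$ as near as possible to corner $i$, with $h_{ij}=h_{il}$ if corner $i$ is occupied. Then $h_{ij}$ and $h_{ji}$ have different types, and $h_{ij}$ is not at corner $j$. So this is a selection.

Put $b_{ij}=a_{ij}/\omega_i$, $C_i=B_i/\omega_i$ and $f(t)=t(t-p)$, so that
\[
\Delta=C_1f(x)+C_2f(y)+C_3f(z).
\]
Since $h_{ij}$ and $h_{ji}$ are at least one step apart, \eqref{eq:chain} improves to
\[
b_{12}\ge b_{21}\ge b_{23}\ge b_{32},\qquad b_{13}\ge b_{31}.
\]
For $t\in\{x,y,z\}$, let $F(t)=f(x)+f(y)+f(z)+f(t)$. With $s=1+t$,
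\[
F(t)\ge2t^2+\frac{(1-t)^2}{2}-p(1+t)=s\Big(\frac{5s}{2}+\frac4s-6-p\Big)\ge s\,(2\sqrt{10}-6-p)>0.
\]
If $z\ge p$, the gain is clearly positive. Four cases remain. In the last three, $f(y)$ and $f(z)$ are both negative.

Case 1: $y\ge p>z$. We have $C_1,C_2\ge b_{23}$ and $C_3\le C_1+b_{23}$. Thus
\[
\Delta\ge C_1\big(f(x)+f(z)\big)+b_{23}\big(f(y)+f(z)\big).
\]
The two brackets sum to $F(z)$, and the first is at least the second. So the first is positive, and $\Delta\ge b_{23}F(z)>0$.

Case 2: $y<p$ and corner 1 is unoccupied. Then $C_1=b_{12}+b_{13}$, $C_2\le2b_{12}$ and $C_3\le b_{12}+b_{13}$. Hence $\Delta\ge b_{12}F(y)+b_{13}(f(x)+f(z))$. This is positive because $f(x)+f(z)>F(y)>0$.

Case 3: $y<p$, and corner 1 and another corner are occupied. Then every $b_{ij}$ is at most $C_1$. So one of $C_2,C_3$ is at most $C_1$ and the other is at most $2C_1$. Hence $\Delta\ge C_1\min\{F(y),F(z)\}>0$.

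Case 4: $y<p$ and corner 1 is the only occupied corner. Side 23 has two occupied types strictly between its corners, so $m\ge3$. We have $b_{21},b_{31}\le C_1=\omega^\gamma x^{m-1}$, and
\[
b_{32}\le b_{23}\le\omega^\gamma y^{m-2}z\le C_1\,yz/x^2.
\]
Put $v=(y+z)/2$ and $t=v/x$. Then $0>f(y)+f(z)\ge2f(v)$, $yz\le v^2$, and $x(1+2t)=1$. Therefore
\[
\frac{\Delta}{C_1}\ge f(x)+2(1+t^2)f(v)=x^2\Big[1+2t^2+2t^4-p(1+2t)(1+2t+2t^3)\Big].
\]
As $p<13/40$, forty times the square bracket exceeds
\[
28t^4-26t^3+28t^2-52t+27=13t^2(t-1)^2+15\big(t^2-\tfrac23\big)^2+\big(35t^2-52t+\tfrac{61}{3}\big).
\]
The last quadratic has negative discriminant, so $\Delta>0$. \hfill$\square$

\begin{obs} \label{obs:spiral}
Let $p>1/4$. Choose $t\in(0,1)$ with $2p(1+t)>1$, and an integer $m_0\ge1$ with $1-2p(1+t)+2t^{m_0}<0$. Then $M(3,n,p)\ge2(n-m_0)$.
\end{obs}

\noindent Proof: We may assume $n>m_0$. We define a rule $\delta$ by removing sides of $T_n$ in a spiral. Start with $\sigma_n=T_n$ and $(i,j,l)=(1,2,3)$. At stage $m=n,n-1,\dots,m_0$, do the following.
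\begin{itemize}
\item Make two histories white at corner $j$ of $\sigma_m$, or one if that type is unanimous.
\item Bet on $i$ after all other histories on side $ij$ of $\sigma_m$.
\item Remove side $ij$ to obtain $\sigma_{m-1}$. The next stage uses $(j,l,i)$ in place of $(i,j,l)$.
\end{itemize}
On the final triangle $\sigma_{m_0-1}$, bet on the color $j$ of the last stage. After two stages no unanimous type is left. So $\delta$ has $2(n-m_0+1)-2=2(n-m_0)$ white histories.

Let $\delta'$ be weakly better than $\delta$. We show stage by stage that every removed type is unchanged. Suppose all types outside $\sigma_m=\gamma+T_m$ are unchanged. Go along side $ij$, starting at corner $i$ and stopping just before corner $j$. At each type, $u=e_i-(n+1)e_l$ shows that $i$ is exposed in the set of types of $\sigma_m$ not yet passed. By Observation \ref{obs:rigid}(a), these types are unchanged.

What remains is corner $j$ together with $\sigma_{m-1}$. In this set, $i$ is exposed at corner $j$ by the same $u$, and $j$ is exposed there by $u=e_j-(n+1)e_l$. By Observation \ref{obs:rigid}, the only possible change at corner $j$ replaces two white bets by one bet on $i$ and one on $j$.

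Suppose this change occurs. The polynomial \eqref{eq:gain} is divisible by $\omega^\gamma$, and by continuity the quotient is nonnegative on $\mathbb{R}^3_+$. Evaluate the quotient at $(\omega_i,\omega_j,\omega_l)=(0,1,t)$. Only side $jl$ of $\sigma_m$ contributes, and type $\gamma+\beta$ has weight $t^{\beta_l}$. At this point the bets $i$, $j$, $l$ and $W$ have values $0$, $1$, $t$ and $p(1+t)$, so $j$ is the best bet.

Corner $j$ contributes $1-2p(1+t)$. On the rest of side $jl$ the rule $\delta$ bets on $j$, except after at most two white histories at corner $l$. The rest of the side thus contributes at most $2t^m$. The total is negative because $m\ge m_0$. This contradiction shows that corner $j$ is unchanged.

There are finitely many rules, and dominance is a strict partial order. So some undominated rule is weakly better than $\delta$. That rule has $2(n-m_0)$ white histories on the removed sides. \hfill$\square$

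\section{Rules with a single white history} \label{app:single}

For $k=2$, let $\tau_r$ be a \emph{threshold rule} that bets on color 1 after $r$ histories with the largest values of $\alpha_1$, and on color 2 otherwise. Its winning probability does not depend on how ties are broken.

\begin{obs} \label{obs:two}
Let $k=2$. A rule with no white history is undominated. A rule with one white history and $g$ bets on color 1 is dominated if and only if $\tau_g$ or $\tau_{g+1}$ dominates it. For $n=2$ and $p=0.49$, a rule is dominated if and only if it has at least two white histories.\footnote{The first claim relies on the requirement, taken from \citet{krz}, that the gain be positive in \emph{every} interior state. Under that definition a rule without white histories is undominated even if it is not Bayesian.}
\end{obs}

\noindent Proof: In state $(\frac12,\frac12)$, a rule with $w$ white histories wins with probability $\frac12-2^{-n}w(\frac12-p)$. A dominating rule must therefore have fewer white histories. This proves the first claim.

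Now let $\delta$ have one white history $h_0$, and let $\delta'$ dominate it. Then $\delta'$ has no white history. If $\delta'$ has $r$ bets on color 1, then $\tau_r$ is weakly better than $\delta'$, by repeated use of \eqref{eq:line}. Suppose $r\ge g+1$. Where $\omega_1\le\frac12$, the rule $\tau_{g+1}$ does at least as well as $\tau_r$. Where $\omega_1\ge\frac12$, switching $h_0$ to color 1 strictly improves $\delta$ in the interior, and $\tau_{g+1}$ is weakly better than the resulting rule. So $\tau_{g+1}$ dominates $\delta$. If $r\le g$, the symmetric argument shows that $\tau_g$ dominates $\delta$.

Finally, let $n=2$ and $p=0.49$, with $\delta$ and $\delta'$ as before. The gain has the form
\[
\Delta=(\omega_1-\tfrac12)\sum_h\varepsilon_hq_h+0.01\,q_{h_0},
\]
where $\varepsilon_{h_0}=\pm1$ and the other $\varepsilon_h$ lie in $\{0,\pm2\}$. The sum $\sum_h\varepsilon_h$ is odd. After exchanging the colors if necessary, it is at least one. At $\omega_1=0.47$ the four histories have probabilities $0.2209$, $0.2491$, $0.2491$ and $0.2809$. Thus
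\[
\sum_h\varepsilon_hq_h\ge0.2491-2(0.0282)-2(0.0318)=0.1291,
\]
and $\Delta\le-0.003873+0.002809<0$, a contradiction. So no rule with one white history is dominated, and Observation \ref{obs:basic} completes the proof. \hfill$\square$

\medskip
The last observation concerns other designs, for any $k\ge2$ and $p\in(0,1/k)$. A rule now maps signals to bets. Given the state, the signal is independent of the draws that settle the bet.

\begin{obs} \label{obs:design}
(a) If the signal takes finitely many values, with arbitrary probabilities $q_s(\omega)$, then some undominated rule uses $W$. (b) Suppose that the DM sees the $n$ informational draws, and also draws from the risky urn, with replacement, until a white ball appears. Then every rule that uses $W$ is dominated.
\end{obs}

\noindent Proof: (a) Fix an interior state $\omega^*$ with $\omega^*_j<p$ for all $j\ne1$. Let $s$ be a least likely signal in that state. Let $\delta$ bet $W$ after $s$, and on color 1 otherwise. Compared with always betting on 1, the rule $\delta$ loses $q_s(\omega^*)(\omega_1^*-p)$ at $\omega^*$. Any other departure from always betting on 1 loses at least as much. So only that constant rule could dominate $\delta$, and it is no better than $\delta$ when $\omega_1<p$.

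(b) The number $J$ of non-white balls drawn from the risky urn equals $j$ with probability $p(1-p)^j$. Any lottery over the $k$ colors is the distribution of some function of $J$. To see this, go through $j=0,1,\dots$ and assign $j$ to a color whose target probability has the largest unfilled part. Before step $j$ the unfilled parts sum to $(1-p)^j$. The largest is thus at least $(1-p)^j/k>p(1-p)^j$, so no target is exceeded. The unfilled parts tend to zero, so every target is met.

After each history of informational draws, a given rule induces a lottery over bets. Spread the probability of $W$ in this lottery evenly over the colors, as in \citet{raiffa61}, and implement the resulting lottery through $J$. The gain is $1/k-p$ times the probability that the original rule bets $W$, which is positive in every interior state. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[Alford et~al.(1994)]{agp94}
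W.~R. Alford, A.~Granville, and C.~Pomerance. There are infinitely many Carmichael numbers. \emph{Annals of Mathematics}, 139:703--722, 1994.

\bibitem[Alon et~al.(1984)]{afk84}
N.~Alon, S.~Friedland, and G.~Kalai. Regular subgraphs of almost regular graphs. \emph{Journal of Combinatorial Theory, Series B}, 37:79--91, 1984.

\bibitem[Anscombe and Aumann(1963)]{anscombe63}
F.~J. Anscombe and R.~J. Aumann. A definition of subjective probability. \emph{Annals of Mathematical Statistics}, 34:199--205, 1963.

\bibitem[Ardila and Billey(2007)]{ab07}
F.~Ardila and S.~Billey. Flag arrangements and triangulations of products of simplices. \emph{Advances in Mathematics}, 214:495--524, 2007.

\bibitem[Brown(1981)]{brown81}
L.~D. Brown. A complete class theorem for statistical problems with finite sample spaces. \emph{Annals of Statistics}, 9:1289--1300, 1981.

\bibitem[Eliahou and Kervaire(1990)]{ek90}
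S.~Eliahou and M.~Kervaire. Minimal resolutions of some monomial ideals. \emph{Journal of Algebra}, 129:1--25, 1990.

\bibitem[Ellsberg(1961)]{ellsberg61}
D.~Ellsberg. Risk, ambiguity, and the Savage axioms. \emph{Quarterly Journal of Economics}, 75:643--669, 1961.

\bibitem[Greinecker and Kuzmics(2022)]{gk22}
M.~Greinecker and C.~Kuzmics. Limit orders and Knightian uncertainty. arXiv:2208.10804, 2022.

\bibitem[Jabarian and Lazarus(2022)]{jabarian22}
B.~Jabarian and S.~Lazarus. A two-ball Ellsberg paradox: An experiment. arXiv:2206.04605, 2022.

\bibitem[Karlin and Rubin(1956)]{kr56}
S.~Karlin and H.~Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Annals of Mathematical Statistics}, 27:272--299, 1956.

\bibitem[Kuzmics(2017)]{kuzmics17}
C.~Kuzmics. Abraham Wald's complete class theorem and Knightian uncertainty. \emph{Games and Economic Behavior}, 104:666--673, 2017.

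\bibitem[Kuzmics et~al.(2022)]{krz}
C.~Kuzmics, B.~W. Rogers, and X.~Zhang. An Ellsberg paradox for ambiguity aversion. arXiv:2212.03603, 2022.

\bibitem[Maccheroni et~al.(2006)]{mmr06}
F.~Maccheroni, M.~Marinacci, and A.~Rustichini. Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74:1447--1498, 2006.

\bibitem[Meshulam(1990)]{meshulam90}
R.~Meshulam. An uncertainty inequality and zero subsums. \emph{Discrete Mathematics}, 84:197--200, 1990.

\bibitem[Raiffa(1961)]{raiffa61}
H.~Raiffa. Risk, ambiguity, and the Savage axioms: Comment. \emph{Quarterly Journal of Economics}, 75:690--694, 1961.

\bibitem[von Neumann(1951)]{vn51}
J.~von Neumann. Various techniques used in connection with random digits. \emph{National Bureau of Standards Applied Mathematics Series}, 12:36--38, 1951.

\bibitem[Yang and Yao(2017)]{yang17}
C.-L. Yang and L.~Yao. Testing ambiguity theories with a mean-preserving design. \emph{Quantitative Economics}, 8:219--238, 2017.

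\end{thebibliography}

\end{document}
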